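# Holographic maps from superpositions of quantum gravity graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the bulk-to-boundary map defined by a random group field is isometric, in operator norm, on a space of open spin networks in which intertwiners, spins, graphs and the number of vertices are all superposed. For large spins and graphs of bounded size we obtain a necessary and sufficient condition. When the intertwiner spaces are large we also find the error up to constant factors. A second estimate covers graphs whose size grows as a power of the spin. It shows that the sum over all four-valent coloured graphs with spin $j$, a fixed intertwiner and at most $N$ vertices passes from isometric to non-injective at $N!\approx(2j+1)^2$, within a bounded number of vertices. For homogeneous spins we prove that isometry survives quartic melonic interactions, non-perturbatively.

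## Introduction

The holographic principle limits the number of states of a region by the area enclosing it [1]. Tensor networks turn this into a question about a linear map $M$ from bulk to boundary: the bulk is faithfully encoded when $M$ is an isometry [2]. In background-independent quantum gravity the network is itself a quantum variable. Infinitely many graphs fit inside a given boundary, and one must ask which of them can be encoded together.

Colafranceschi, Chirco and Oriti [3] defined such maps for the spin network states of group field theory (GFT). They considered a fixed graph with fixed spins and independent random vertices. From the average second Rényi entropy they derived the condition that every region have a boundary dimension larger than its bulk dimension. They also discussed spin superpositions, which were taken further in [4]. Superpositions of graphs and the effect of the dynamics were left open.

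Qi, Yang and You [5] introduced code subspaces of fluctuating geometries on a fixed set of independent random vertices. Related models appear in [6,7], and general link states are treated in [8]. The Rényi-2 test used in [3–5,7] controls only the mean square deviation of the eigenvalues of $M^\dagger M$, so it cannot exclude null states.

The strongest operator-norm result known to us is due to Xu, Fu, Qiao and Tao [9]. For a fixed graph with independent Gaussian tensors and a common edge dimension $d$, they prove that $\|M^\dagger M-\mathbb I\|\to0$ exactly when a cut gap $\Delta$ is positive, with error of order $d^{-\Delta/2}$. Their general norm theory also allows unequal dimensions, always for a fixed template. General inequalities for polynomial random matrices are given in [10].

Here we allow an arbitrary finite family of labelled graphs, and the same random field may sit at every vertex, as it does in a GFT coherent state. We obtain three results.

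1. For graphs of bounded size, isometry is equivalent to the vanishing of one counting ratio $r$. With large intertwiner spaces, the random fluctuations contribute an error of order $\sqrt r$, with no logarithmic loss (Theorem 1).
2. A bound with explicit polynomial dependence on the size covers growing graphs (Theorem 2). It locates the volume at which the sum over all graphs ceases to be holographic.
3. For homogeneous spins and bounded size, isometry persists for a class of non-Gaussian fields that includes the quartic melonic model (Theorem 3).

We borrow several tools. The Wick expansion for networks with a repeated tensor was used by Hastings [11]. The ordering argument of Section IV C follows the spirit of Buchholz's proof of the operator Khintchine inequality [12]. Appendix A builds permutations by the Chinese restaurant construction [13], and Appendix B uses Gaussian decoupling, as do [9,10].

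Section I describes the states and Section II the maps. Section III states the isometry conditions and applies them. Section IV develops the moment expansion, and Section V treats interacting fields. The upper bound of Theorem 1 is proved in the appendices.

## I. Entanglement graphs in the GFT Fock space

### A. Vertices and networks

We use four-valent $SU(2)$ vertices with edges coloured $i=1,\dots,4$. The one-vertex space is $\bigoplus_{\vec j}\mathcal I^{\vec j}\otimes\bigotimes_iV^{j^i}$. Here $\dim V^j=d_j=2j+1$ and, for admissible spins,

$$\dim\mathcal I^{\vec j}=\min\{j^1+j^2,j^3+j^4\}-\max\{|j^1-j^2|,|j^3-j^4|\}+1. \tag{1}$$

A vertex carries a *label* $t=(a,\vec j,\iota)$, where $\iota$ runs over an orthonormal basis of $\mathcal I^{\vec j}$ and $a$ is a species index. A GFT with one field has one species. Giving each vertex its own species reproduces the distinguishable vertices of [3].

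Fix a nonempty list of boundary edges with their colours and spins, and regard them as the edges of an extra vertex $\partial$. Different boundary spins give orthogonal boundary states and can be treated separately. We call the edges of a vertex, or of $\partial$, its *ports*.

A *network* is a finite set of labelled vertices together with a pairing of all ports into links. Each link joins ports of equal colour and spin on different vertices, and the graph including $\partial$ is connected. Networks that differ by a renumbering of vertices are identified. Since the ports of a vertex are distinguishable, networks are *rigid*: an isomorphism that fixes the ports of $\partial$ is unique if it exists.

Throughout, $\mathcal S$ is a finite family of networks. Each has at most $L$ links, boundary links included, and all link dimensions $d_e$ lie in $[d_{\min},d_{\max}]$. The symbol $C_L$ denotes constants depending only on $L$.

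### B. Exteriors and their fillings

A *region* $X$ is a nonempty set of vertices other than $\partial$. Its cut $\partial X$ is the set of links with exactly one end in $X$, and $d_{\partial X}=\prod_{e\in\partial X}d_e$.

If the complement of $X$, including $\partial$, is connected, we call it an *exterior* $\Xi$. An exterior retains its labels, its links and its dangling ports. It determines the number of cut links $|\partial\Xi|$ and their total dimension $d_\Xi$.

Let $\mathcal N(\Xi)$ be the number of networks in $\mathcal S$ with exterior $\Xi$. Their interiors may have different graphs and different numbers of vertices. Define

$$r=\max_\Xi\frac{\mathcal N(\Xi)}{d_\Xi}. \tag{2}$$

We say that $\mathcal S$ has *margin* $m$ if $1\le m\le d_{\min}$ and

$$\mathcal N(\Xi)\le d_\Xi\,m^{-|\partial\Xi|}\qquad\text{for every }\Xi. \tag{3}$$

We will use two simple consequences of these definitions.

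- If $r\le1$, then $|\mathcal S|\le d_{\max}^L$. To see this, take $\Xi=\{\partial\}$.
- Fix a graph, any region $X$ in it, and the labels outside $X$. At most $r\,d_{\partial X}$ members of $\mathcal S$ agree with these data. Indeed, the component of $\partial$ in the complement of $X$ is an exterior whose cut is contained in $\partial X$.

## II. Families of entanglement graphs as bulk-to-boundary maps

A field $f$ assigns to each label $t$ a tensor $f_t\in\bigotimes_iV^{j^i}$. The bulk space has orthonormal basis $|s\rangle$, $s\in\mathcal S$. Gluing with maximally entangled link states, as in [3], defines

$$M|s\rangle=|\psi_s\rangle=\prod_e d_e^{-1/2}\sum_{\{n_e\}}\ \prod_{v\neq\partial}(f_{t_v})_{\vec n_v}\ |\vec n_\partial\rangle . \tag{4}$$

Here $\vec n_v$ lists the magnetic indices of the links at $v$. Up to normalisation, $\psi_s$ is the amplitude for the network $s$ in the GFT coherent state with wavefunction $f$.

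Until Section V, the components of $f$ are independent standard complex Gaussians. For one graph with fixed spins and distinguishable vertices, this is the uniform ensemble of [3] up to an overall random scalar.

Set

$$\varepsilon=\|M^\dagger M-\mathbb I\|,\qquad \eta=\|\mathbb E\,M^\dagger M-\mathbb I\|, \tag{5}$$

in operator norm. A sequence of maps is called *isometric* if $\varepsilon\to0$ in probability. The matrix $\mathbb E\,M^\dagger M$ is the Gram matrix of the networks in the Fock inner product, so $\eta$ measures their kinematical overlap. It vanishes for one graph with distinguishable vertices.

There is an obstruction that holds for every field. All vectors $\psi_s$ with exterior $\Xi$ lie in the range of the linear map obtained by contracting $\Xi$ alone. The domain of that map has dimension $d_\Xi$. Therefore

$$r>1\ \Longrightarrow\ \ker M\ne0\quad\text{for every }f. \tag{6}$$

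## III. Isometry condition for bulk-to-boundary maps (Gaussian case)

Let $p_0$ be the smallest positive even integer with $p_0\ge\log d_{\max}$. Put $P=p_0^{3/2}$ and

$$\hat r=\max_\Xi\frac{\max\{\mathcal N(\Xi),\,P^{|\partial\Xi|}\}}{d_\Xi}. \tag{7}$$

If $d_{\min}\ge P$, then $r\le\hat r\le\max\{r,P/d_{\min}\}$. If $\mathcal S$ includes all intertwiner states and every intertwiner space has dimension at least $P^4$, then $\hat r=r$.

**Theorem 1.** *If $d_{\min}\ge P$ and $r\le1$, then*

$$\max\{\eta,\sqrt r\}\ \le\ (\mathbb E\,\varepsilon^2)^{1/2}\ \le\ \eta+C_L\sqrt{\hat r},\qquad \eta\le \frac{C_L}{d_{\min}}. \tag{8}$$

*For any sequence of families with bounded $L$ and $d_{\min}/P\to\infty$, the maps are isometric if and only if $r\to0$.*

**Theorem 2.** *Let $\mathcal S$ have margin $m$. Let $p\ge2$ be even and suppose that $\varepsilon_0=30L^3p^2/\sqrt m\le1$. Then*

$$\Pr(\varepsilon>\varepsilon_0)\le2|\mathcal S|\,e^{-p}. \tag{9}$$

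We first apply the theorems to three classes of states, each with one species.

### A. Homogeneous case

Let all spins equal $j$, so that links and intertwiner spaces both have dimension $d=2j+1$. Let $\mathcal S$ contain all intertwiner assignments on a set $\Gamma$ of graphs. Put

$$\Delta=\min_{\gamma\in\Gamma}\ \min_X\,(|\partial X|-|X|).$$

For fixed finite $\Gamma$ we have $r\asymp d^{-\Delta}$. By Theorem 1 the map is isometric exactly when $\Delta\ge1$, and the error is then of order $\eta+d^{-\Delta/2}$. Thus the inequality $|\partial X|>|X|$ of [3] and the rate of [9] extend to superposed graphs built from a single field, the latter with the additional term $\eta$.

The graphs may also grow. Fix $\alpha>0$ and let $\Gamma$ contain all graphs with at most $L$ links in which every region satisfies $|\partial X|\ge(1+\alpha)|X|$. By Euler's formula, planar bulk graphs of girth at least 8 qualify with $\alpha=1/3$.

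A filling of an exterior with $b$ cut links has at most $b/(1+\alpha)$ vertices, and it pairs at most $5b$ ports. Hence

$$\mathcal N(\Xi)\le b\,(5b)^{5b/2}d^{\,b/(1+\alpha)}\le(5L)^{3b}d^{\,b/(1+\alpha)}.$$

This gives the margin $m=d^{\alpha/(1+\alpha)}(5L)^{-3}$. Take $p\approx2L\log d$ in Theorem 2. Then $\varepsilon_0=O(L^{13/2}d^{-\alpha/(2+2\alpha)}\log^2d)$. So all these graphs are encoded isometrically together, for sizes up to $L=d^{\alpha/(14+14\alpha)}$.

### B. Inhomogeneous case

Fix a graph with integer boundary spins $j$. Let the internal spins range independently over $j,j+1,\dots,j+\lfloor j^\kappa\rfloor-1$, where $0\le\kappa\le1$, and include all intertwiners. By (1), all link and intertwiner dimensions are of order $j$.

If $E(X)$ is the number of links inside $X$, then $|\partial X|=4|X|-2E(X)$. It follows that $r\asymp\max_Xj^{(2+\kappa)E(X)-3|X|}$. The map is therefore isometric exactly when

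$$\max_X\frac{E(X)}{|X|}<\frac3{2+\kappa}. \tag{10}$$

Spin fluctuations of width $\sqrt j$ require a density below $6/5$. Fluctuations of width $j$ are encoded exactly when the bulk graph is a forest.

Theorem 1 also applies to fixed spins of different orders. Take a graph in which the colour-1 edge of every vertex lies on the boundary. Give colours 1 and 2 the spin $j^2$, and colours 3 and 4 the spin $j$. Every intertwiner space has dimension $d_j$, so $r\le d_j/d_{j^2}\to0$ and the map is isometric. The exclusion of pairwise equal spins in [3] therefore needs an assumption on which spin the boundary edges carry.

### C. Sum over all graphs

Let all spins equal $j$, and allow a fixed number $D\ge1$ of intertwiner states at each vertex. Fix a boundary with $B$ edges that admits at least one network. Let $\mathcal S_N$ contain *all* networks with at most $N$ vertices, and let $N_*$ be the largest integer such that

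$$N_*!\,D^{N_*}\le d^2. \tag{11}$$

**Corollary.** *There is a constant $c$, independent of $d$, with the following property as $d\to\infty$. For $N\le N_*-c$ the map is isometric. For $N\ge N_*+c$ it has a kernel for every field.*

*Proof.* In each colour, the number of cut links of a region $X$ has the parity of $|X|$. Hence every cut contains at least two links.

On $n$ numbered vertices, colour $i$ admits at most $(n+B_i-1)!!\le\sqrt{(n+B_i)!}$ pairings, where $B_i$ counts the boundary edges of that colour. By rigidity each network has exactly $n!$ numberings. Thus

$$|\mathcal S_N|\le N\cdot N!\,D^N(N+B)^{B/2}.$$

If $N\le N_*-B-32$ and $d$ is large, this is at most $d^2N_*^{-30}$. Since $\mathcal N(\Xi)\le|\mathcal S_N|$ and $|\partial\Xi|\ge2$, the family has margin $N_*^{15}$. We have $L=O(N_*)$ and $\log d=O(N_*\log N_*)$. Theorem 2 with $p\approx3\log d$ gives the first claim.

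For the second claim, open one link of a fixed network. No link is a bridge, so this produces an exterior with $d_\Xi=d^2$. Fill it with a path of $n$ vertices, $n$ even, that alternates between the colour of the opened link and a second colour. The path numbers its vertices, and the other two colours can be paired arbitrarily. This gives

$$((n-1)!!)^2D^n\ge(n-1)!\,D^n$$

distinct networks. For even $n\in\{N_*+2,N_*+3\}$ this exceeds $d^2$, and (6) applies. ∎

The critical volume $N_*\sim2\log d/\log\log d$ does not depend on the number of boundary edges. It is set by regions attached to the rest of the graph through two links.

## IV. Moments of the bulk-to-boundary map (Gaussian case)

### A. Diagrams

With $s_0=s_p$, write

$$\mathrm{Tr}(M^\dagger M)^p=\sum_{s_1,\dots,s_p}\ \prod_{k=1}^p\langle\psi_{s_{k-1}}|\psi_{s_k}\rangle .$$

Each $s_k$ appears once as *ket $k$* and once as *bra $k$*. By Wick's theorem, the average is a sum over *diagrams*. A diagram consists of $s_1,\dots,s_p$ and a label-preserving bijection $\pi$ from all ket vertices to all bra vertices. The bijection sends the vertex $\partial$ of ket $k$ to that of bra $k-1$.

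Join each port of a ket vertex $x$ to the corresponding port of $\pi(x)$ by a *strand*. Links and strands form loops. Each loop has a single dimension $d$ and contains equally many ket and bra links, say $\ell$ of each. The weight of the diagram is

$$W=\prod_{\text{loops}}d^{\,1-\ell}>0. \tag{12}$$

A loop and its links are called *short* if $\ell=1$, and *long* otherwise.

Call factor $k$ *trivial* if $s_k=s_{k-1}$ and $\pi$ maps ket $k$ identically onto bra $k-1$. Requiring a factor to be trivial replaces it by $\delta_{s_{k-1}s_k}$. Inclusion–exclusion therefore gives

$$\mathbb E\,\mathrm{Tr}(M^\dagger M-\mathbb I)^p=\sum_{\text{diagrams with no trivial factor}}W. \tag{13}$$

*Every nontrivial factor contains a long ket link.* Suppose that all links of ket $k$ are short. Starting from $\partial$, we see that $\pi$ maps ket $k$ into bra $k-1$ and preserves links. Its image is closed under adjacency, so it is the whole bra. By rigidity the factor is trivial.

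### B. Mean and lower bound

The same expansion writes $\mathbb E\langle\psi_s|\psi_{s'}\rangle$ as a sum over label-preserving bijections between the two vertex sets. Each term other than the identity has a long loop, so it is at most $1/d_{\min}$. Given $s$, the network $s'$ and the bijection are determined by a pairing of the ports of $s$, which leaves at most $C_L$ choices. Bounding row sums gives $\eta\le C_L/d_{\min}$. Jensen's inequality gives $\eta\le\mathbb E\,\varepsilon$.

Now let $\Xi$ attain the maximum in (2). With $s,s'$ ranging over the networks with exterior $\Xi$, we have

$$\varepsilon^2\ge Q:=\frac1{\mathcal N(\Xi)}\sum_{s,s'}\big|\langle\psi_s|\psi_{s'}\rangle-\delta_{ss'}\big|^2 .$$

Apply (13) to this subfamily with $p=2$, and keep one diagram for each pair $s,s'$. In it, the exterior of each ket is paired with the exterior of the other bra, and the interior of each ket is paired with that of its own bra. Each cut link gives a loop with $\ell=2$, and all other loops are short. The weight is $1/d_\Xi$, so $\mathbb EQ\ge r$. This proves the lower bound in (8).

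The variable $Q$ is a nonnegative Gaussian polynomial of degree at most $2L$. The $L^1$ and $L^2$ norms of such polynomials are equivalent, with constants depending only on the degree [14]. The Paley–Zygmund inequality then gives $\Pr(\varepsilon^2\ge r/2)\ge1/C_L$. Hence isometry requires $r\to0$. Sufficiency follows from the upper bound in (8), proved in Appendix B.

### C. Upper bound for growing graphs

**Lemma 1.** *If $\mathcal S$ has margin $m$, the diagrams with exactly $\Lambda$ long ket links have total weight at most*

$$|\mathcal S|\binom{4L^3p^3}{\Lambda}m^{-\Lambda/2}.$$

*Proof.* Order the copies as ket 1, bra 1, ket 2, …, bra $p$. A vertex is *backward* if its partner lies in an earlier copy, and *forward* otherwise. A link is *mixed* if it has one end of each kind.

On any loop, an earliest link has two forward ends and a latest link has two backward ends. So at most $2\ell-2$ of its links are mixed. Moreover $\sum_{\text{loops}}(\ell-1)\ge\Lambda/2$. Since $d\ge m\ge1$, Eq. (12) gives

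$$W\le m^{-\Lambda/2}\sqrt{w_{\rm ket}w_{\rm bra}}\le m^{-\Lambda/2}\,\frac{w_{\rm ket}+w_{\rm bra}}2,\qquad w_{\rm ket}=\prod_{\text{mixed ket links}}\frac m{d_e},$$

with $w_{\rm bra}$ defined likewise. Exchanging ket $k$ with bra $p+1-k$ is an involution on diagrams. It preserves $\Lambda$ and exchanges $w_{\rm ket}$ with $w_{\rm bra}$. It therefore suffices to sum $w_{\rm ket}$.

Number the links and ports of every network once and for all. The *record* of a diagram has one entry for each long ket link. The entry gives the index $k$ of the ket, the number of the link, and the two bra ports joined to its ends. A bra port is specified by its bra index and its port number. There are at most $pL(2Lp)^2$ possible entries, and hence at most $\binom{4L^3p^3}{\Lambda}$ records. We show that the sum of $w_{\rm ket}$ over diagrams with a given record is at most $|\mathcal S|$.

First, the record and $s_1,\dots,s_p$ determine $\pi$. It is known at $\partial$, it propagates across short links, and it is recorded across long ones.

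Second, for $k\ge2$ the vertex $\partial$ of ket $k$ is backward. Let $\Xi_k$ be its connected component among the backward vertices of ket $k$. We claim that the record and $s_1,\dots,s_{k-1}$ determine $\Xi_k$, labels included.

To see this, identify each vertex of $\Xi_k$ with its partner in an earlier bra, and explore from the vertex $\partial$ of bra $k-1$. At a port $h$ already reached there are two cases.

- No entry for ket $k$ contains $h$. The ket link is then short and copies the known bra link at $h$.
- An entry for ket $k$ pairs $h$ with a port $h'$. If $h'$ has bra index less than $k$, the link leads to the known vertex containing $h'$. Otherwise the link leaves $\Xi_k$.

This proves the claim.

If $\Xi_k$ is the whole network, then $s_k$ is determined. Otherwise $\Xi_k$ is an exterior and there are at most $\mathcal N(\Xi_k)$ choices of $s_k$. All cut links of $\Xi_k$ are mixed, so ket $k$ contributes at most $m^{|\partial\Xi_k|}/d_{\Xi_k}$ to $w_{\rm ket}$. By (3), the sum of this factor over $s_k$ is at most 1. Summing successively over $s_p,\dots,s_2$ leaves the $|\mathcal S|$ choices of $s_1$. ∎

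*Proof of Theorem 2.* Every diagram in (13) has $\Lambda\ge p$. In that range the binomial coefficient in Lemma 1 is at most $(4eL^3p^2)^\Lambda$. Put $x=4eL^3p^2/\sqrt m$, so that $x\le\varepsilon_0/e<1/2$. Then

$$\mathbb E\,\varepsilon^p\le|\mathcal S|\sum_{\Lambda\ge p}x^\Lambda\le2|\mathcal S|(\varepsilon_0/e)^p.$$

Markov's inequality gives (9). ∎

## V. Isometry condition for bulk-to-boundary maps (interacting case)

Take one species and all spins equal to $j$. The field is then a tensor $f_{\mathbf n}$ with five indices $\mathbf n=(n_0,\dots,n_4)$, where $n_0=\iota$. Each index takes $d$ values.

We assume that the joint cumulants of $f$ exist and vanish unless they involve equally many factors $f$ and $\bar f$. We assume that the remaining ones have the form

$$\mathrm{cum}\big(f_{\mathbf n^1},\dots,f_{\mathbf n^q},\bar f_{\bar{\mathbf n}^1},\dots,\bar f_{\bar{\mathbf n}^q}\big)=\sum_{\sigma_0,\dots,\sigma_4\in S_q}c_q(\vec\sigma)\prod_{i=0}^4\prod_{a=1}^q\delta_{n_i^a,\ \bar n_i^{\sigma_i(a)}}, \tag{14}$$

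where $c_1=1$ and $|c_q(\vec\sigma)|\le K_q\,d^{-4(q-1)}$, with $K_q$ independent of $d$.

This follows from Gurau's condition of proper uniform boundedness, once the field is rescaled to unit covariance. Gurau proved that condition non-perturbatively [15] for the quartic melonic measure

$$\exp\Big(-\|f\|^2-\lambda d^{-4}\sum_{i=0}^4\mathrm{Tr}\,\rho_i^2\Big)\,df\,d\bar f, \tag{15}$$

for sufficiently small $\lambda\ge0$ independent of $d$, with a covariance that has a positive limit. Here $\rho_i$ is the partial trace of $|f\rangle\langle f|$ onto index $i$.

**Theorem 3.** *Let $f$ satisfy (14), let $L$ be bounded, and let $\mathcal S$ have margin $m$. For every $\zeta>0$, the probability that $\varepsilon>d^{\zeta}/\sqrt m$ tends to zero faster than any power of $d$.*

*Proof.* Fix an even $p$. Constants $C$ may depend on $L$, $p$ and the $K_q$. Expand $\mathbb E\,\mathrm{Tr}(M^\dagger M)^p$ in cumulants. A term consists of the following data:

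- networks $s_1,\dots,s_p$;
- a partition of their ket and bra vertices, other than $\partial$, into blocks, each with some number $q$ of vertices of either kind;
- bijections $\pi_0,\dots,\pi_4$ from ket vertices to bra vertices that respect the blocks.

In a nonzero term $\pi_0$ preserves labels. It therefore defines a diagram in the sense of Section IV, with weight $W$. Each diagram arises from at most $C$ terms. The term differs from its diagram in two ways. Its strands of colour $i$ follow $\pi_i$, and it has a coefficient of modulus at most $Cd^{-4R}$, where $R=\sum_{\text{blocks}}(q-1)$.

Subtracting $\mathbb I$, as in (13), removes the terms in which some factor is trivial and involves only blocks with $q=1$. Consider a surviving term whose diagram has $g$ trivial factors. In each of them, choose a ket vertex that lies in a block with $q\ge2$.

Fix a colour $i$, and suppose that $\tau=\pi_0^{-1}\pi_i$ fixes $g_1$ of the chosen vertices. A permutation of $q\ge2$ objects with $a$ fixed points has at least $1+a/2$ cycles. So $\tau$ is a product of at most $R-g_1/2$ transpositions. Apply them one at a time. Each exchanges the ends of two strands and increases the number of loops by at most one.

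The other $g-g_1$ chosen vertices lie on distinct short loops of colour $i$, and each of these loops is touched by some transposition. The first transposition to touch a short loop cannot increase the loop number, because a short loop cannot split. One transposition touches at most two loops. Hence the number of loops of colour $i$ increases by at most $R-g/2$ in total.

Combining the four colours, the term has modulus at most $Cd^{-2g}W$. Its diagram has at least $p-g$ long ket links. Lemma 1 and $m\le d$ give

$$\mathbb E\,\varepsilon^p\le C|\mathcal S|\sum_{g=0}^pd^{-2g}m^{-(p-g)/2}\le C\,d^Lm^{-p/2}.$$

Since $p$ is arbitrary, Markov's inequality completes the proof. ∎

Apply this to a fixed set $\Gamma$ of graphs with all intertwiner states, as in Section III A. If $\Delta\ge1$, then $r=O(1/d)$, so there is a margin of order $d^{1/L}$ and the interacting map is isometric. If $\Delta<0$, then by (6) no dynamics can make it isometric. We have not decided the case $\Delta=0$ for interacting fields.

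## VI. Conclusions and outlook

For a Gaussian group field at large spin and bounded graph size, holography on a superposition of geometries is decided by counting. Every exterior must admit far fewer fillings than the dimension of its cut. Intertwiners, spins and graphs enter this count on the same footing. With a margin on each cut link, the condition also suffices for growing graphs, and for melonic interactions at homogeneous spin and bounded size.

Several questions remain. We have not optimised the factor $L^3p^2$ in Theorem 2, and we do not know the optimal dependence on the volume. Our upper bounds require all spins to be large. Finally, the simplicial interactions of quantum geometric GFT models lack the unitary invariance expressed by (14), and they need a separate analysis.

## Appendix A: Moment bound for a fixed graph

**Lemma 2.** *Fix a connected graph containing $\partial$, with at most $L$ links and an independent Gaussian field at each vertex. Let $\mathcal S$ be a family of labellings. Suppose that each link dimension is determined by the label at either end and is at least $p^{3/2}$. Suppose also that, for every region $Y$, at most $d_{\partial Y}$ members of $\mathcal S$ have given labels outside $Y$. Then*

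$$\mathbb E\,\mathrm{Tr}(M^\dagger M)^p\le|\mathcal S|\,64^{Lp}.$$

*Proof.* A diagram now consists of $s_1,\dots,s_p$ and a permutation $\pi_v\in S_p$ for each vertex. The label of $v$ is constant on the cycles of $\pi_v$, and $\pi_\partial(k)=k-1$ modulo $p$. The loops on a link $e=vw$ are the cycles of $\rho_e=\pi_v\pi_w^{-1}$.

Define a modified weight

$$W'=W\prod_{\text{loops}}\ell^{-2}.$$

Since $\ell^2\le4^\ell$, we have $W\le4^{Lp}W'$. For $p=1$ the modified weights sum to $|\mathcal S|$. It suffices to show that adding one replica multiplies their sum by at most $16^L$.

Deleting $k$ from its cycle in every $\pi_v$ turns a diagram on $k$ replicas into one on $k-1$ replicas. Conversely, fix the smaller diagram and extend its permutations so that they fix $k$. The larger diagram is specified by:

- a set $Y$ of *new* vertices, at which $k$ remains a fixed point;
- a position $a_v<k$ for every other, *old*, vertex, at which $\pi_v$ becomes $(k\ a_v)\pi_v$;
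- a labelling $s_k$ that agrees with $s_{a_v}$ at each old vertex $v$.

The vertex $\partial$ is old, with $a_\partial=k-1$. Each link multiplies $W'$ by a factor, which we bound in three cases.

*Both ends new.* A loop with $\ell=1$ is created, and the factor is 1.

*One end new.* One loop grows by one, and the factor is at most $1/d_e$.

*Both ends old.* The permutation $\rho_e$ becomes $(k\ a_v)\rho_e(k\ a_w)$. Suppose first that $a_v$ and $a_w$ lie in one cycle of length $\ell$, and write $a_v=\rho_e^{\,i}(a_w)$ with $1\le i\le\ell$. That cycle is replaced by cycles of lengths $i$ and $\ell+1-i$. The factor is

$$\frac{\ell^2}{i^2(\ell+1-i)^2}\le\frac2{i^2}+\frac2{(\ell+1-i)^2},$$

and its sum over $i$ is less than 7. If instead they lie in different cycles, of lengths $\ell$ and $\ell'$, these merge. The factor is then

$$\frac{\ell^2\ell'^2}{d_e^2\,(\ell+\ell'+1)^2}\le\frac{p^2}{d_e^2}\le\frac1p.$$

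So a link with two old ends contributes at most $k_e(a_v,a_w)$, for a nonnegative kernel $k_e$ that does not depend on $s_k$ and has row and column sums at most 8.

Fix $Y$ and all positions. Let $c$ be the number of connected components of the old vertices that do not contain $\partial$. Let $Y^+$ be the union of $Y$ with these components. Each such component has a link to $Y$, so $d_{\partial Y^+}\le p^{-c}d_{\partial Y}$.

There are at most $d_{\partial Y^+}$ choices of $s_k$, with the convention $d_{\partial\emptyset}=1$. The links with one new end contribute at most $1/d_{\partial Y}$. The product of these two numbers is at most $p^{-c}$.

Now sum over positions. Choose a spanning tree in each old component, using $\partial$ as the root of its own. Bound the kernels off the trees by 8, and sum from the leaves to the roots. Each of the $c$ free roots has fewer than $p$ positions, so the sum is at most $8^Lp^c$. Finally, there are at most $2^L$ sets $Y$. The total is at most $16^L$, as required. ∎

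## Appendix B: Upper bound in Theorem 1

Put $p=p_0$. The hypotheses give $\hat r\le1$ and $|\mathcal S|^{1/p}\le e^L$.

### 1. Wick ordering and decoupling

At most $C_L$ graphs occur in $\mathcal S$. Fix a vertex numbering for each, and expand the entries of $M^\dagger M$ in Wick-ordered products. This writes $M^\dagger M$ as a sum of at most $C_L$ matrices $T$.

Each $T$ is specified by a bra graph $\gamma$, a ket graph $\gamma'$, and an identification of a vertex set $U\ni\partial$ of $\gamma$ with a vertex set of $\gamma'$ that matches the two boundaries. Identified vertices are contracted. The fields on the remaining sets $X\subset\gamma$ and $X'\subset\gamma'$ are Wick ordered.

The terms with $X=X'=\emptyset$ sum to $\mathbb E\,M^\dagger M$. By the triangle inequality, it suffices to prove for every other term that

$$\mathbb E\,\mathrm{Tr}|T|^p\le|\mathcal S|\,(C_L\hat r)^{p/2}. \tag{16}$$

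After taking an adjoint if necessary, we may assume that $X\ne\emptyset$.

Let $K=|X|+|X'|$ and write $f=K^{-1/2}\sum_vf^{(v)}$, with an independent copy of the field for each $v\in X\sqcup X'$. Let $T'$ be the matrix obtained from $T$ by using $f^{(v)}$ at $v$. Conditional expectation on a Gaussian subspace sends a Wick product to the Wick product of the projected variables [14]. Hence $T=K^{K/2}\,\mathbb E[T'\mid f]$. By Jensen's inequality it suffices to prove (16) for $T'$.

An entry of $T'$ vanishes unless the two networks have the same labels on $U$. So $T'$ is a direct sum of blocks indexed by those labels. Block $b$ has row set $\mathcal S_b$ and column set $\mathcal S'_b$, and it equals $A^\dagger A'$. Here $A$ is the map (4) for the region $X$ with boundary $\partial X$, tensored with the normalised states of the links of $\gamma$ inside $U$. The map $A'$ is defined likewise for $X'$. Both take values in the space of the ports of $U$.

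### 2. Reducing the cut dimensions

Fix a block. Each port of $U$ carries one link of $\gamma$ and one link of $\gamma'$. Joining links at these ports produces alternating chains of constant spin. An open chain ends in two links of $\partial X\sqcup\partial X'$, and every such link is an end of an open chain.

An open chain with $u$ links and dimension $d$ contributes $d^{-u/2}\delta_{nn'}$ to each entry of $A^\dagger A'$, where $n,n'$ are the indices at its ends. Expand $\mathbb E\,\mathrm{Tr}|A^\dagger A'|^p$ by Wick's theorem. Every term is positive and contains $p$ copies of the chain.

The fields at different vertices are independent, so an end of one copy can only be joined to the same end of another copy. The copies therefore form at most $p/2$ loops, and these loops contain no other links. The chain thus contributes $d^{-z}$ with $z\ge(u-1)p/2$. Since it contains a link of $\gamma'$, the number $u-1$ is at least its number of links in $\partial X$.

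The cut $\partial X$ contains the cut of an exterior, and every $d_e\ge P$. Hence $\prod_{e\in\partial X}(d_e/P)\ge1/\hat r\ge1$. Choose $\theta\in[0,1]$ such that the numbers $\mu_e=(d_e/P)^\theta$ satisfy

$$\prod_{e\in\partial X}\mu_e=1/\hat r.$$

On each chain containing a link $e\in\partial X$, replace the dimension by $\tilde d_e=\lceil d_e/\mu_e\rceil$, leaving the sets of labels unchanged. Call the resulting maps $\tilde A$ and $\tilde A'$. We have $P\le\tilde d_e\le\min\{d_e,2d_e/\mu_e\}$. Comparing the two Wick sums term by term gives

$$\mathbb E\,\mathrm{Tr}|A^\dagger A'|^p\le(2^L\hat r)^{p/2}\ \mathbb E\,\mathrm{Tr}|\tilde A^\dagger\tilde A'|^p. \tag{17}$$

### 3. Conclusion

The product of the reduction factors on $\partial X$ is at most $1/\hat r$. The same holds on $\partial X'$, because its modified links lie on distinct chains whose other ends are in $\partial X$. For any region $Y$ contained in $X$ or in $X'$, we therefore have

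$$\tilde d_{\partial Y}\ge\hat r\,d_{\partial Y}\ge r\,d_{\partial Y}.$$

By Section I B, both reduced maps satisfy the hypotheses of Lemma 2, with $U$ collapsed to the boundary vertex. If $X'$ is empty, then $\tilde A'$ is a unit vector and the conclusion of the lemma is immediate. Hölder's inequality gives

$$\mathbb E\,\mathrm{Tr}|\tilde A^\dagger\tilde A'|^p\le\Big(\mathbb E\,\mathrm{Tr}(\tilde A^\dagger\tilde A)^p\ \ \mathbb E\,\mathrm{Tr}(\tilde A'^\dagger\tilde A')^p\Big)^{1/2}\le64^{Lp}\sqrt{|\mathcal S_b|\,|\mathcal S'_b|}.$$

Insert this in (17) and sum over blocks. The row sets are disjoint, and so are the column sets, so $\sum_b\sqrt{|\mathcal S_b||\mathcal S'_b|}\le|\mathcal S|$. This proves (16) and completes the proof of Theorem 1. ∎
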